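\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remarks}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\bullet$\medskip\par}
\newcommand{\encadre}[1]{\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\medskip}

\def\cX{{\mathcal X}}
\def\cN{{\mathcal N}}
\def\Z{{\mathbb Z}}
\def\la{\langle}
\def\ra{\rangle}

\title{\bf Cubic toroidal moments of Dirichlet $L$-functions,\\
monomial congruences in small boxes,\\
and Galois orbits of prime power conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnotetext{2020 Mathematics Subject Classification. Primary: 11M06, 11L07. Secondary: 11D79, 11L05, 11L40.
Key words and phrases: moments of Dirichlet $L$-functions, toroidal families, prime power moduli, Galois orbits, Gauss sums, congruences in small boxes.}

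\begin{abstract}
We evaluate, with a power saving error term, the mean value of $L(\frac12,\chi^a)L(\frac12,\chi^b)L(\frac12,\chi^c)$ over the primitive characters modulo a high power of a prime, for all integers $a,b,c$ with no vanishing subsum. For prime moduli, Fouvry, Kowalski, Michel and Sawin reduced this problem to a conjecture on the number of solutions of $l^am^bn^c\equiv\xi \pmod q$ in small boxes. We prove the bound they conjectured for high prime powers, so that our formula is unconditional. It also holds on each Galois orbit of characters. The case of prime moduli remains open.
\end{abstract}

\section{Introduction}

We fix three non-zero integers $a,b,c$, also written $a_1,a_2,a_3$, such that
\begin{equation}\label{hyp}
a+b\neq0,\qquad a+c\neq 0,\qquad b+c\neq0,\qquad s:=a+b+c\neq0 .
\end{equation}
The letter $p$ stands for a prime $p\geq5$ not dividing $abcs$, and $q=p^k$. Unless otherwise indicated, implied constants depend at most on $a,b,c$. We write $X\lesssim Y$ when $X\ll p^AY$ for some $A=A(a,b,c)$. For $d\mid p-1$, let $\mu_d$ be the group of $d$-th roots of unity in $\Z_p^\times$. Given a character $\psi$ of $\mu_d$, let $\cX(q,\psi)$ be the set of primitive Dirichlet characters modulo $q$ whose restriction to $\mu_d$ is $\psi$. For $d=1$ this is the set of all primitive characters. For $d=p-1$ it is contained in a single Galois orbit.\\

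We are concerned with the mean value
\begin{equation}\label{defM}
M(q,\psi):=\frac1{\#\cX(q,\psi)}\sum_{\chi\in\cX(q,\psi)}L(\tfrac12,\chi^a)L(\tfrac12,\chi^b)L(\tfrac12,\chi^c).
\end{equation}
It is expected to be close to the diagonal contribution
\begin{equation}\label{defD}
D_p:=\sum_{\substack{l,m,n\geq1,\ p\nmid lmn\\ l^am^bn^c=1}}\frac1{\sqrt{lmn}}\ \geq 1 ,
\end{equation}
which converges under \eqref{hyp} (see Section \ref{secproof}).

Such averages are called toroidal. They were introduced by Fouvry, Kowalski and Michel \cite{FKM}, who treated products of two $L$-functions for prime moduli. Products of three were studied by Fouvry, Kowalski, Michel and Sawin \cite{FKMS}, again for prime moduli. Outside an explicit list of triples, they show that the mean value is at least the expected main term, up to a power saving error. They obtain an asymptotic formula when $a=b$, using work of Pierce \cite{Pierce}, and also on average over the modulus. See \cite{Pliego} for related integrals of the Riemann zeta function, and \cite{KMN} for first and second moments over Galois orbits modulo $p^k$.\\

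The obstacle to an asymptotic formula for general exponents is a counting problem. For $L,M,N\geq1$ and $\xi\in\Z_p^\times$, set $V=LMN$ and
$$\cN(L,M,N;\xi,q):=\#\{(l,m,n)\in[1,L]\times[1,M]\times[1,N]:\ p\nmid lmn,\ l^am^bn^c\equiv\xi \bmod q\}.$$
Fixing the two shorter variables gives the trivial bound
\begin{equation}\label{trivial}
\cN(L,M,N;\xi,q)\ll V/q+V^{2/3}.
\end{equation}
Since the solutions are weighted by $(lmn)^{-1/2}$, one needs an exponent smaller than $1/2$ in place of $2/3$. Conjecture $\mathcal P$ of \cite{FKMS} predicts that, for $q$ prime and $\xi$ a root of unity of bounded order, the number of solutions with $l^am^bn^c\neq1$ is
\begin{equation}\label{conjP}
\ll_\varepsilon q^\varepsilon\left(V/q+V^{1/2-\eta}\right)\quad\hbox{for some }\eta>0 .
\end{equation}
The general asymptotic formula of \cite{FKMS} is conditional on this bound. Our purpose is to prove both the bound and the asymptotic formula when the modulus is a high power of a prime.

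\encadre{
\begin{theorem}\label{thmoment}
There exist $A,\eta>0$, depending only on $a,b,c$, such that for all $q=p^k$ with $k\geq2$, all $d\mid p-1$ and all characters $\psi$ of $\mu_d$ we have
\begin{equation}\label{main}
M(q,\psi)=D_p+O\left(p^Aq^{-\eta/\varphi(d)}\right).
\end{equation}
In particular, for $k\geq 2A/\eta$ the mean value over all primitive characters modulo $q$ is $D_p+O(q^{-\eta/2})$, uniformly in $p$.
\end{theorem}}

\encadre{
\begin{theorem}\label{thcount}
There exist $A,\eta>0$, depending only on $a,b,c$, such that for all $q=p^k$ with $k\geq1$, all $\xi\in\Z_p^\times$ and all $L,M,N\geq1$ we have
\begin{equation}\label{count}
\cN(L,M,N;\xi,q)\ll p^A\left(V/q+V^{1/2-\eta}\right).
\end{equation}
\end{theorem}}

\begin{corollary}\label{corgalois}
Fix $p$ and let $k$ tend to infinity. On every Galois orbit of primitive characters modulo $q=p^k$, the mean value of $L(\frac12,\chi^a)L(\frac12,\chi^b)L(\frac12,\chi^c)$ is $D_p+O_p(q^{-\eta/\varphi(p-1)})$. Moreover this product is non-zero for $\gg_p q/(\log q)^{12}$ characters in the orbit.
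\end{corollary}

\begin{remark}
For fixed $p$, Theorem \ref{thcount} is \eqref{conjP} with no factor $q^\varepsilon$ and no condition on $\xi$. It is false when $a+b=0$, because of the solutions $(l,l,1)$ for $\xi=1$. To our knowledge, \eqref{main} is the first unconditional asymptotic formula for individual moduli that covers all triples satisfying \eqref{hyp}. We stress that the factor $p^A$ makes both theorems empty for $k$ small. \textbf{We do not prove Conjecture $\mathcal P$ for prime moduli.} We have not tried to optimize $\eta$, which is very small.
\end{remark}

Here is the plan of the proof. In Section \ref{secgauss} we compute the average of the root numbers over our families. In Section \ref{secexp} we show that this average oscillates in boxes of volume at least $q^{99/100}$. Theorem \ref{thcount} is proved in Section \ref{seccount}, and Theorem \ref{thmoment} and its corollary are deduced in Section \ref{secproof}.

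The main point is the following. Poisson summation modulo $q$ turns a box of volume $V$ into a dual box of volume $q^3/V$. When $V$ is well below $q^2$, proving \eqref{count} in this way would require a large amount of cancellation in the dual sum. We instead weaken the congruence to a divisor $r$ of $q$ slightly larger than $V^{1/2}$. The dual box then has volume close to $r$, and any power saving is enough. This is a $p$-adic version of a familiar device in lattice point theory, where a thin shell around a surface is enclosed in a thicker one (see \cite{Hlawka,Muller}).

\section{Root numbers modulo prime powers}\label{secgauss}

In this section $k\geq2$. Every $x\in\Z_p^\times$ is written $x=\omega(x)\la x\ra$ with $\omega(x)\in\mu_{p-1}$ and $\la x\ra\in1+p\Z_p$. For $z\in\Z_p$ we set $e_q(z)=\exp(2\pi iz'/q)$, where $z'$ is any integer congruent to $z$ modulo $q$. The $p$-adic logarithm maps $1+p^j\Z_p$ isomorphically onto $p^j\Z_p$ for $j\geq1$. Hence the characters modulo $q$ are the
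\begin{equation}\label{param}
\chi_{\theta,\lambda}(x)=\theta(x)\,e_q(\lambda\log\la x\ra),
\end{equation}
where $\theta$ is a character modulo $p$ and $\lambda\in\Z_p$ is determined modulo $q/p$. Such a character is primitive if and only if $p\nmid\lambda$. In that case $\chi_{\theta,\lambda}^{a_j}=\chi_{\theta^{a_j},a_j\lambda}$ is primitive too. The set $\cX(q,\psi)$ consists of the $\chi_{\theta,\lambda}$ with $p\nmid\lambda$ and $\theta|_{\mu_d}=\psi$.

\subsection{Stationary phase and Gauss sums}

The computations of this subsection are classical (see \cite{Odoni} and \cite[Section 12.3]{IK}). We give them in the form that we need.

\begin{lemma}\label{statphase}
Set $f_1(y)=\log y-y$ and $f_2(y)=y\log y-y$. For $B\in\Z_p^\times$ and $i=1,2$ we have
$$\sum_{\substack{y \bmod q\\ y\equiv1\bmod p}}e_q(Bf_i(y))=g_i(B)\sqrt q\,e_q(-B),$$
where $|g_i(B)|=1$ and, for given $q$, $g_i(B)$ depends only on $B$ modulo $p$.
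\end{lemma}

\begin{proof}
Let $f=f_i$, $y\in1+p\Z_p$ and $z\in p\Z_p$. For $j\geq3$, the $j$-th term in the Taylor expansion of $f(y+z)$ is a unit times $z^j/j$ or $z^j/(j(j-1))$. As $p\geq5$, it is divisible by $z^3$. Thus
$$f(y+z)\equiv f(y)+f'(y)z+f''(y)z^2/2 \pmod{z^3},$$
where $f''(y)$ is a unit. Put $h=\lfloor k/2\rfloor\geq1$. Replacing $y$ by $y+p^{k-h}t$ and averaging over $t$ modulo $p^h$, we see that only the $y$ with $f'(y)\equiv0\pmod{p^h}$ contribute. Since $f_1'(y)=1/y-1$ and $f_2'(y)=\log y$, these are the $y=1+p^ht$ with $t$ modulo $p^{k-h}$. As $3h\geq k$, they satisfy $f(y)\equiv-1\mp p^{2h}t^2/2\pmod q$. Our sum is therefore $p^he_q(-B)$ for $k$ even, and $p^he_q(-B)\sum_{t\bmod p}e_p(\mp Bt^2/2)$ for $k$ odd.
\end{proof}

Let $\chi=\chi_{\theta,\lambda}$ be primitive, and let $\tau(\chi)=\sum_{x\bmod q}\chi(x)e_q(x)$ be its Gauss sum. Putting $x=-\lambda y$ gives
$$\tau(\chi)=\chi(-\lambda)\sum_{y\bmod q}\chi(y)e_q(-\lambda y).$$
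Replacing $y$ by $y(1+p^{k-1}t)$ multiplies the summand by $e_p(\lambda t(1-y))$. So only the $y\equiv1\pmod p$ contribute, and for these the summand is $e_q(\lambda f_1(y))$. By Lemma \ref{statphase},
$$\tau(\chi)=g_1(\lambda)\sqrt q\,\chi(-\lambda)e_q(-\lambda).$$
Set $C=(-a)^a(-b)^b(-c)^c\in\Z_p^\times$ and $G(\lambda)=g_1(a\lambda)g_1(b\lambda)g_1(c\lambda)$. We obtain
\begin{equation}\label{rootnumber}
\epsilon(\chi):=q^{-3/2}\tau(\chi^a)\tau(\chi^b)\tau(\chi^c)=G(\lambda)\,\chi(C\lambda^s)\,e_q(-s\lambda).
\end{equation}

\subsection{The average of the root numbers}

For a character $\theta$ modulo $p$ and $u\in\Z_p^\times$, we define
$$K_\theta(u;q):=\frac1{\varphi(q)}\sum_{\lambda\in(\Z/q\Z)^\times}\epsilon(\chi_{\theta,\lambda})\,\overline{\chi_{\theta,\lambda}}(u).$$
This is the mean value of $\epsilon(\chi)\overline\chi(u)$ over the $\varphi(q/p)$ primitive characters attached to $\theta$.

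\begin{proposition}\label{kernel}
We have
\begin{equation}\label{Kformula}
K_\theta(u;q)=\frac{\sqrt q}{\varphi(q)}\sum_{\zeta\in\mu_{p-1}}G(\zeta)\,g_2(s\zeta)\,\theta(C\zeta^s/u)\;e_q\!\left(-s\zeta\la u/C\ra^{1/s}\right).
\end{equation}
In particular $|K_\theta(u;q)|\leq pq^{-1/2}$.
\end{proposition}

\begin{proof}
By \eqref{param} and \eqref{rootnumber}, the summand in the definition of $K_\theta$ is
$$G(\lambda)\,\theta(C\lambda^s/u)\,e_q\left(\lambda\log\la C\lambda^s/u\ra-s\lambda\right).$$
Since $p\nmid s$, the element $\nu=\la u/C\ra^{1/s}$ of $1+p\Z_p$ is well defined. Write $\lambda=\zeta\nu y$ with $\zeta\in\mu_{p-1}$ and $y\equiv1\pmod p$. Then $\la C\lambda^s/u\ra=y^s$, and the summand becomes $G(\zeta)\theta(C\zeta^s/u)e_q(s\zeta\nu f_2(y))$. We sum over $y$ by Lemma \ref{statphase}.
\end{proof}

\section{Cancellation in the dual sums}\label{secexp}

This section is devoted to the following estimate.

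\encadre{
\begin{proposition}\label{trilinear}
There exists $\eta_1\in(0,1/100]$, depending only on $a,b,c$, with the following property. Let $k\geq2$ and $\xi\in\Z_p^\times$. For $j=1,2,3$, let $H_j\geq1$ and let $I_j\subset[-H_j,H_j]$ be an interval. Set $H=H_1H_2H_3$ and
$$T:=\sum_{\substack{h_j\in I_j\\ p\nmid h_1h_2h_3}}K_\theta(\xi h_1^ah_2^bh_3^c;q).$$
Then $T\lesssim Hq^{-1/2}$. If $q^{99/100}\leq H\leq q^3$, then $T\lesssim Hq^{-1/2-\eta_1}$.
\end{proposition}}

\subsection{Sums in one variable}

We recall Weyl's inequality.

\begin{lemma}\label{weyl}\cite[Lemma 2.4]{Vaughan}.
Let $P$ be a real polynomial of degree $\kappa\geq2$ whose leading coefficient is a rational number of exact denominator $Q$. If an interval $J$ contains at most $Y$ integers, where $Y\geq1$, then
$$\sum_{y\in J}\exp(2\pi iP(y))\ll_{\kappa,\varepsilon}Y^{1+\varepsilon}\left(\frac1Q+\frac1Y+\frac Q{Y^\kappa}\right)^{2^{1-\kappa}}.$$
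\end{lemma}

This form follows from the usual one, because a translation preserves the leading coefficient and the right-hand side increases with $Y$. We apply it through Postnikov's idea \cite{Postnikov} of replacing a $p$-adic analytic function by a polynomial on suitable progressions.

\begin{lemma}\label{onevar}
Let $\alpha\in\{a/s,b/s,c/s\}$, $B\in\Z_p^\times$ and $p\nmid h_0$. Let $I\subset[-Z,Z]$ be an interval, with $Z\leq q^3$. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $\alpha$ is not a positive integer and $Z\geq q^{1/20}$;
\item[(ii)] $\alpha$ is an integer $\geq2$ and $Z\geq q^{1/\alpha+1/50}$.
\end{enumerate}
Then, for some $\delta>0$ depending only on $\alpha$,
$$\sum_{\substack{h\in I\\ h\equiv h_0\bmod p}}e_q\left(B\la h\ra^\alpha\right)\lesssim Zq^{-\delta}.$$
\end{lemma}

\begin{proof}
If $k$ is bounded in terms of $\alpha$, then $q\lesssim1$ and there is nothing to prove. So we may assume that $k$ is large.

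(i) Put $j=\lceil k/40\rceil$ and split the sum into at most $p^j$ progressions $h=h'+p^jy$. The binomial coefficients $\binom\alpha i$ lie in $\Z_p$, and $40j\geq k$. Hence
$$\la h\ra^\alpha=\la h'\ra^\alpha\left(1+\frac{p^jy}{h'}\right)^\alpha\equiv\la h'\ra^\alpha\sum_{i=0}^{39}\binom\alpha i\frac{p^{ij}}{h'^{\,i}}\,y^i\pmod q .$$
Now $\binom\alpha{39}$ is a fixed non-zero rational number, so its $p$-adic valuation $v$ is $O(1)$. The phase is thus a polynomial of degree $39$ in $y$, whose leading coefficient has exact denominator $Q=p^{k-39j-v}$. We have $q^{1/40}\lesssim Q\leq q^{1/40}$. The variable $y$ takes at most $Y=2Z/p^j+1$ values. Since $q^{1/40}\leq p^j\leq pq^{1/40}$, we have $q^{1/40}\lesssim Y$ and $p^jY\lesssim Z$. The bracket in Lemma \ref{weyl} is therefore $\lesssim q^{-1/40}$. As $Y\ll q^3$, the result follows on taking $\varepsilon$ small enough.

(ii) Write $h=h_0+py$. Then $\la h\ra^\alpha=\omega(h_0)^{-\alpha}(h_0+py)^\alpha$. We apply Lemma \ref{weyl} with $\kappa=\alpha$, $Q=q/p^\alpha$ and $Y=2Z/p+1$. The bracket is $\lesssim q^{-1}+Z^{-1}+qZ^{-\alpha}\ll q^{-1/50}$.
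\end{proof}

\subsection{Proof of Proposition \ref{trilinear}}

The first bound follows from $|K_\theta|\leq pq^{-1/2}$. Assume now that $q^{99/100}\leq H\leq q^3$. Insert \eqref{Kformula}, then fix $\zeta$ and the residue class $\mathcal C_j$ of each $h_j$ modulo $p$. This makes the factor $\theta(C\zeta^s/u)$ constant. It remains to show that for some $\eta_1>0$ and every $B\in\Z_p^\times$,
\begin{equation}\label{goal}
\sum_{h_j\in I_j\cap\,\mathcal C_j}e_q\left(B\la h_1\ra^{\alpha_1}\la h_2\ra^{\alpha_2}\la h_3\ra^{\alpha_3}\right)\lesssim Hq^{-\eta_1},\qquad\hbox{where }\alpha_j=a_j/s .
\end{equation}
We have $\alpha_1+\alpha_2+\alpha_3=1$. By \eqref{hyp}, no $\alpha_j$ is equal to $0$ or $1$. Call an index $j$ \emph{integral} if $\alpha_j$ is an integer $\geq2$. At most two indices are integral.

If Lemma \ref{onevar} applies to some variable $h_j$ with $Z=H_j$, we sum trivially over the other two and get \eqref{goal}. So we may suppose that
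$$H_j<q^{1/20}\ \hbox{ for $j$ not integral},\qquad H_j<q^{1/\alpha_j+1/50}\ \hbox{ for $j$ integral}.$$
If at most one index is integral, then $H<q^{1/2+1/50+1/10}$. If two indices are integral and their exponents are not both equal to $2$, then $H<q^{1/2+1/3+1/25+1/20}$. Both bounds contradict $H\geq q^{99/100}$.

After renumbering, we are left with
$$\alpha_1=\alpha_2=2,\qquad H_1,H_2<q^{0.52},\qquad H_1H_2\geq q^{0.94}.$$
For fixed $h_3$, the sum over $h_1,h_2$ is $\Sigma=\sum e_q(B'h_1^2h_2^2)$, where $B'$ is a unit. Let $R_j(x)$ be the number of pairs $h,h'\in I_j\cap\mathcal C_j$ with $h^2-h'^2\equiv x\pmod q$. We apply the Cauchy--Schwarz inequality twice, and then use the fact that the matrix $(q^{-1/2}e_q(B'xy))_{x,y}$ is unitary. This gives
$$|\Sigma|^4\ll H_1^2H_2^2\sum_{x,y\bmod q}R_1(x)R_2(y)e_q(B'xy)\leq H_1^2H_2^2\sqrt q\,\|R_1\|_2\|R_2\|_2 .$$
The quantity $\|R_j\|_2^2$ is at most the number of solutions of $x_1^2+x_2^2\equiv x_3^2+x_4^2\pmod q$ with $|x_i|\leq H_j$. Given $x_1,x_2$, the integer $x_3^2+x_4^2$ has $O(1+H_j^2/q)$ possible values. Each of them has $O_\varepsilon(q^\varepsilon)$ representations as a sum of two squares. Hence $\|R_j\|_2^2\ll H_j^2q^{1/20}$, and
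$$|\Sigma|^4\ll(H_1H_2)^3q^{0.55}\leq(H_1H_2)^4q^{-0.39}.$$
This proves \eqref{goal} in the last case.

\section{Monomial congruences in small boxes}\label{seccount}

\subsection{A bound for each modulus}

We begin with an estimate which is of interest only when the modulus is at most slightly larger than $V^{1/2}$.

\begin{proposition}\label{eachmodulus}
For every power $r\geq p$ of $p$ we have
$$\cN(L,M,N;\xi,r)\lesssim V/r+r^{1-\eta_1}.$$
\end{proposition}

\begin{proof}
Write $(L_1,L_2,L_3)=(L,M,N)$. The function $W(x)=x^{-2}\sin^2(\pi x/2)$ is non-negative, and $W\geq1$ on $[0,1]$. Its Fourier transform is
\begin{equation}\label{tent}
\widehat W(y)=\pi^2\max(\tfrac12-|y|,0)=\pi^2\int_0^{1/2}{\bf 1}_{|y|\leq z}\,dz .
\end{equation}
By positivity and orthogonality,
\begin{equation}\label{expand}
\cN(L,M,N;\xi,r)\leq\frac1{\varphi(r)}\sum_{\chi\bmod r}\overline\chi(\xi)S_1(\chi)S_2(\chi)S_3(\chi),
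\end{equation}
where $S_j(\chi)=\sum_{x\in\Z,\,p\nmid x}\chi^{a_j}(x)W(x/L_j)$. Since $S_j(\chi)\ll L_j$, the $p-1$ characters of conductor at most $p$ contribute $\lesssim V/r$.

Now let $t$ be a power of $p$ with $p^2\leq t\leq r$, and let $\chi$ have conductor $t$. We regard $\chi$ as a primitive character modulo $t$, which does not change its values. The $\chi^{a_j}$ are primitive modulo $t$, so Poisson summation gives
$$S_j(\chi)=\frac{L_j}t\,\tau(\chi^{a_j})\sum_{p\nmid h}\overline\chi^{\,a_j}(h)\,\widehat W(hL_j/t).$$
These characters contribute to \eqref{expand} the amount
\begin{equation}\label{levelt}
\frac{\varphi(t/p)}{\varphi(r)}\cdot\frac V{t^{3/2}}\sum_{\theta\bmod p}\ \sum_{p\nmid h_1h_2h_3}K_\theta(\xi h_1^ah_2^bh_3^c;t)\prod_{j=1}^3\widehat W(h_jL_j/t).
\end{equation}
The inner sum is empty unless each $H_j:=t/L_j$ is at least $1$. In that case $H=H_1H_2H_3=t^3/V\leq t^3$. By \eqref{tent}, the inner sum is an average of sums over products of intervals $I_j\subset[-H_j,H_j]$, multiplied by a constant. Proposition \ref{trilinear}, for the modulus $t$, shows that it is
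$$\lesssim t^{-1/2}\left(Ht^{-\eta_1}+t^{99/100}\right).$$
Since $(p-1)\varphi(t/p)/\varphi(r)\leq t/r$, the quantity \eqref{levelt} is
$$\lesssim\frac tr\cdot\frac V{t^2}\left(\frac{t^{3-\eta_1}}V+t^{99/100}\right)=\frac{t^{2-\eta_1}}r+\frac Vr\,t^{-1/100}.$$
We conclude by summing the two geometric series in $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thcount}}

Set $R=V^{1/(2-\eta_1)}$. If $q\leq R$, then $q^{1-\eta_1}\leq V/q$, and Proposition \ref{eachmodulus} with $r=q$ gives $\cN(L,M,N;\xi,q)\lesssim V/q$.

If $q>R$, let $r$ be the least power of $p$ exceeding $R$. Then $r\mid q$ and $R<r\leq pR$. A solution modulo $q$ is a solution modulo $r$. Therefore
$$\cN(L,M,N;\xi,q)\leq\cN(L,M,N;\xi,r)\lesssim V/R+R^{1-\eta_1}=2V^{\frac{1-\eta_1}{2-\eta_1}}\leq2V^{1/2-\eta_1/4}.$$
This proves \eqref{count} with the exponent $\eta_2:=\eta_1/4$.

\section{Proof of Theorem \ref{thmoment}}\label{secproof}

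For $d$ odd, $\cX(q,\psi)$ is the disjoint union of two families of equal size attached to $\mu_{2d}$, and $\varphi(2d)=\varphi(d)$. So we may assume that $d$ is even. All the characters in $\cX(q,\psi)$ then have the same parity.

\subsection{The approximate functional equation}

Define $\kappa_j\in\{0,1\}$ by $\psi(-1)^{a_j}=(-1)^{\kappa_j}$, and set
$$\gamma(z)=\prod_{j=1}^3\pi^{-z/2}\,\Gamma\left(\frac{z+\kappa_j}2\right),\qquad F(x)=\frac1{2\pi i}\int_{(2)}\frac{\gamma(\frac12+z)}{\gamma(\frac12)}\,x^{-z}\,\frac{dz}z .$$
Moving the contour shows that for $x>0$,
\begin{equation}\label{propF}
F(x)=1+O(x^{1/8}),\qquad x^jF^{(j)}(x)\ll(1+x)^{-2}\quad(0\leq j\leq3).
\end{equation}
Let $XY=q^3$, and write $u=l^am^bn^c$. By \cite[Theorem 5.3]{IK}, for $\chi\in\cX(q,\psi)$ we have
\begin{equation}\label{afe}
\prod_{j=1}^3L(\tfrac12,\chi^{a_j})=\sum_{p\nmid lmn}\frac{\chi(u)}{\sqrt{lmn}}F\Big(\frac{lmn}X\Big)
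+\frac{\epsilon(\chi)}{i^{\kappa_1+\kappa_2+\kappa_3}}\sum_{p\nmid lmn}\frac{\overline\chi(u)}{\sqrt{lmn}}F\Big(\frac{lmn}Y\Big),
\end{equation}
where $l,m,n$ run over positive integers. As in \cite{FKMS} we choose unbalanced lengths, namely
$$X=q^{2-\eta_1},\qquad Y=q^{1+\eta_1}.$$
Let $M_1$ and $M_2$ be the mean values over $\cX(q,\psi)$ of the two terms on the right of \eqref{afe}.

We shall split sums into dyadic boxes $(L/2,L]\times(M/2,M]\times(N/2,N]$, where $L,M,N$ are powers of $2$ and are at least $1$. At most $(j+1)^2$ such boxes have $V=LMN=2^j$.

\subsection{The dual sum}

The mean value of $\epsilon(\chi)\overline\chi(u)$ over $\cX(q,\psi)$ is the mean value of $K_\theta(u;q)$ over the $\theta$ extending $\psi$. By \eqref{propF} and partial summation in the three variables, a dyadic box contributes to $M_2$ at most
$$O\left(V^{-1/2}(1+V/Y)^{-2}\max|T|\right).$$
Here $T$ runs over the sums of Proposition \ref{trilinear} with $(H_1,H_2,H_3)=(L,M,N)$ and $\xi=1$. This contribution is
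\begin{itemize}
\item $\lesssim V^{1/2}q^{-1/2}\leq q^{-1/200}$ if $V\leq q^{99/100}$;
\item $\lesssim Y^{1/2}q^{-1/2-\eta_1}=q^{-\eta_1/2}$ if $q^{99/100}<V\leq q^3$;
\item $\lesssim Y^2V^{-3/2}q^{-1/2}$ if $V>q^3$.
\end{itemize}
Summing over the boxes, we get
\begin{equation}\label{M2}
M_2\lesssim q^{-\eta_1/2}(\log q)^3 .
\end{equation}

\subsection{The diagonal}

The terms with $u=1$ contribute $\sum(lmn)^{-1/2}F(lmn/X)$ to $M_1$. The Dirichlet series $\sum_{u=1}(lmn)^{-z}$ has an Euler product, whose factor at a prime $\ell$ is
$$\sum_{\substack{j_1,j_2,j_3\geq0\\ aj_1+bj_2+cj_3=0}}\ell^{-z(j_1+j_2+j_3)}.$$
By \eqref{hyp}, every non-zero solution has $j_1+j_2+j_3\geq3$. So the series converges for $z>1/3$, and in particular for $z=3/8$. By \eqref{propF}, the diagonal contribution is
\begin{equation}\label{diag}
D_p+O(X^{-1/8}).
\end{equation}

\subsection{The off-diagonal terms}

By \eqref{param}, the mean value of $\chi(u)$ over $\cX(q,\psi)$ is a product of two factors. The first is the mean value of $\theta(u)$, which vanishes unless $\omega(u)\in\mu_d$. The second is a normalized Ramanujan sum modulo $q/p$, evaluated at $p^{-1}\log\la u\ra$. It vanishes unless $\la u\ra\equiv1\pmod{q/p}$. Hence the mean value of $\chi(u)$, which has modulus at most $1$, is zero unless
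\begin{equation}\label{congr}
u\equiv\zeta\pmod{q/p}\quad\hbox{for some }\zeta\in\mu_d .
\end{equation}
We rule out small solutions by the resultant argument of Louboutin and Munsch \cite{LM}.

\begin{lemma}\label{resultant}
Let $E=\max(|a|,|b|,|c|)$. If $u=l^am^bn^c\neq1$ satisfies \eqref{congr}, then
$$lmn\geq V_0:=\left(\tfrac12(q/p)^{1/\varphi(d)}\right)^{1/E}.$$
\end{lemma}

\begin{proof}
Write $u=x/y$ in lowest terms, with $1\leq x,y\leq(lmn)^E$. Let $e\mid d$ be the order of $\zeta$, and let $\Phi_e$ be the $e$-th cyclotomic polynomial. The integer $y^{\varphi(e)}\Phi_e(x/y)$ is divisible by $q/p$. It is not zero, because a positive rational number other than $1$ is not a root of unity. Its absolute value is at most $(x+y)^{\varphi(e)}$. Therefore $q/p\leq(2(lmn)^E)^{\varphi(d)}$.
\end{proof}

Only the dyadic boxes with $V\geq V_0$ contain off-diagonal terms. We apply Theorem \ref{thcount} modulo $q/p$ to each of the $d<p$ values of $\zeta$. Such a box then contributes
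$$\lesssim(1+V/X)^{-2}\left(V^{1/2}q^{-1}+V^{-\eta_2}\right).$$
Summing over the boxes, we find that the off-diagonal part of $M_1$ is
\begin{equation}\label{offdiag}
\lesssim X^{1/2}q^{-1}(\log q)^2+V_0^{-\eta_2/2}\lesssim q^{-\eta_1/2}(\log q)^2+q^{-\eta_2/(2E\varphi(d))}.
\end{equation}
Together, \eqref{M2}, \eqref{diag} and \eqref{offdiag} give \eqref{main} with $\eta=\eta_2/(2E)$. The last assertion of Theorem \ref{thmoment} is the case $d=1$.

\subsection{Proof of Corollary \ref{corgalois}}

The conjugates of a primitive character $\chi_{\theta,\lambda}$ are the $\chi_{\theta^t,t\lambda}$ with $t$ prime to $p(p-1)$. The classes of $t$ modulo $p-1$ and modulo $q/p$ can be chosen independently. So each Galois orbit is a disjoint union of sets $\cX(q,\psi)$ with $d=p-1$, and the first claim follows from \eqref{main}.

For the second claim we argue as in \cite{FKMS}. On such a set $\cX(q,\psi)$, the maps $\chi\mapsto\chi^{a_j}$ are injective and their values are primitive characters. By Heath-Brown \cite{HB}, the sum of $|L(\frac12,\chi)|^4$ over the primitive characters modulo a prime power $q$ is $O(q(\log q)^4)$. Let $n_0$ be the number of $\chi\in\cX(q,\psi)$ for which the triple product is non-zero. Since $D_p\geq1$, H\"older's inequality gives, for $k$ large,
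$$\tfrac12\varphi(q/p)\leq\varphi(q/p)\,|M(q,\psi)|\ll n_0^{1/4}\left(q(\log q)^4\right)^{3/4}.$$
Hence $n_0\gg_pq/(\log q)^{12}$.

\section{Concluding remarks}

The proof of Theorem \ref{thcount} needs a divisor of $q$ in a narrow range just above $V^{1/2}$, for every $V$ up to about $q^2$. A prime has no such divisors, and this is why our method says nothing about Conjecture $\mathcal P$ in its original setting.

We have also left aside the triples with $a+b+c=0$. For these, \eqref{rootnumber} reduces to $\epsilon(\chi)=G(\lambda)\chi(C)$. The second sum in \eqref{afe} then has a diagonal of its own, namely $l^am^bn^c=|C|$. This suggests a secondary main term, which we have not established.

\end{document}
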